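# Optimal unitary simulation of stochastic processes beyond causal states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known unitary simulators of stochastic processes store one pure quantum state per causal state, and this has been claimed to cost no generality. We show that it does, and construct unitary simulators without this restriction. Their amplitudes carry matrix-valued phases that depend on a window of recent outputs. For every process with finitely many causal states, their optimised memory entropy converges to the infimum over all finite-dimensional unitary simulators. For explicit processes with $n$ causal states, they save $\Omega(\log n)$ bits over every simulator with one pure state per causal state, unitary or not. On these processes they come within $0.014$ bits of a lower bound for all quantum simulators. For a class of Markov chains they need six dimensions, where the best previous unitary construction needs $\Omega(\sqrt n)$.

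---

A simulator of a stochastic process must carry information from each time-step to the next. Computational mechanics identifies the least that a classical predictor can carry. It groups pasts with the same future statistics into *causal states*, which form the $\varepsilon$-machine [1].

Quantum memories can do better, because they can store different causal states non-orthogonally [2,3]. Binder, Thompson and Gu turned this advantage into a finite circuit, the *q-simulator*, which repeats one unitary interaction [4]. Phases in its amplitudes can reduce the memory further [5,6].

These unitary constructions assign one pure state to each causal state. This correspondence was stated to hold for optimal models in Ref. [7]. It underlies the claim that phase-enhanced q-simulators are optimal among unitary models [6, Theorem 2]. It is also part of the stated normal form of optimal non-unitary models [8, Theorem 1].

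This letter shows that the correspondence fails and gives a construction that replaces it. The new simulators have three properties. (1) They exist for every finite $\varepsilon$-machine and include those of Refs. [4,6]. (2) Their entropy approaches the optimum over all finite-dimensional unitary simulators. (3) Their advantage over the earlier constructions is unbounded, in both entropy and dimension.

**Computational mechanics.** We consider stationary processes over a finite alphabet $\mathcal A$ whose $\varepsilon$-machine is irreducible and has $n$ states. Causal state $i$ has stationary probability $\pi_i$. It emits $x$ with probability $P(x|i)$ and then moves to $\lambda(i,x)$. The same notation is used for words. Logarithms are to base 2, and $H_2$ is the binary entropy.

A *simulator* has a finite-dimensional memory, completely positive maps $\mathcal E_x$ whose sum $\Lambda$ preserves trace, and a state $\rho=\Lambda(\rho)$. It must satisfy $\operatorname{tr}\mathcal E_w(\rho)=P(w)$ for every word $w$. Its costs are the entropy $S(\rho)$ and the dimension $\operatorname{rank}\rho$.

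A simulator is *unitary* if $\mathcal E_x=K_x(\cdot)K_x^\dagger$ with $K_x=\langle x|U|0\rangle$, for a unitary $U$ on the memory and one symbol register.

We call a simulator *aligned* if it stores causal state $i$ as a single pure state $|\sigma_i\rangle$ and updates it to $|\sigma_{\lambda(i,x)}\rangle$. By Stinespring dilation it acts as an isometry

$$
|\sigma_i\rangle\mapsto\sum_x\sqrt{P(x|i)}\,|\sigma_{\lambda(i,x)}\rangle|x\rangle|J_{i,x}\rangle ,\tag{1}
$$

where the unit vectors $J_{i,x}$ are discarded as junk. Trivial junk gives Ref. [4], scalar junk gives Ref. [6], and arbitrary junk gives Ref. [8].

**Gauged q-simulators and their internal states.** Fix integers $L\ge0$ and $m\ge1$. A *window state* $r=(i,w)$ consists of the causal state $L$ steps ago and the $L$ symbols emitted since. It has probability $\pi_r=\pi_iP(w|i)$. It determines the present causal state, and hence $P(x|r)$. We write $rx$ for its successor after emitting $x$.

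To each allowed transition attach an arbitrary matrix $u(r,x)\in\mathrm U(m)$. A *gauged q-simulator* represents $r$ by an isometry $W_r$ from $\mathbb C^m$ into the memory, and satisfies

$$
U\,\big(W_r|\xi\rangle\big)|0\rangle=\sum_x\sqrt{P(x|r)}\;\big(W_{rx}\,u(r,x)|\xi\rangle\big)|x\rangle\qquad\text{for all }\xi\in\mathbb C^m.\tag{2}
$$

All vectors in the range of $W_r$ generate the same future statistics. The extra degree of freedom $\xi$ therefore holds no information about future outputs.

The overlaps $G_{rr'}=W_r^\dagger W_{r'}$ must obey

$$
G_{rr'}=\sum_x\sqrt{P(x|r)P(x|r')}\;u(r,x)^\dagger\,G_{rx,r'x}\,u(r',x),\qquad G_{rr}=\mathbb 1.\tag{3}
$$

**Result 1.** *For every choice of $u$, Eq. (3) has a unique solution, and this solution is positive semidefinite. It defines a unitary simulator with memory state $\rho=\sum_r\pi_rW_rW_r^\dagger/m$ and dimension $\operatorname{rank}G$.*

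Let $C(L,m)$ be the minimum of $S(\rho)$ over $u$. The q-simulator of Ref. [4] has $L=0$, $m=1$ and $u=1$. The optimum of Ref. [6] is $C(0,1)$. The next result shows that no further unitary construction can lower the entropy.

**Result 2.** *$C(L,m)$ is non-increasing in $L$, and*

$$
\min_{m\le n}\ \lim_{L\to\infty}C(L,m)=\inf S(\rho).\tag{4}
$$

*The infimum is over all finite-dimensional unitary simulators of the process, with no assumption on their memory states.*

The proofs are in Supplementary Information A and B.

**Unitary generation.** Given the $\varepsilon$-machine and $u$, the circuit is obtained by linear algebra:

(I) Solve the linear system (3).

(II) Factor $G=W^\dagger W$, where $W$ has $\operatorname{rank}G$ rows. Its block columns are the $W_r$.

(III) Read off the action of $U$ on inputs $|\psi\rangle|0\rangle$ from Eq. (2).

(IV) Extend this isometry to a unitary.

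**Example: the Fano queue.** The Fano plane has seven *points*, the nonzero vectors $s\in\mathbb F_2^3$, and seven *lines* $\ell=\{s,t,s+t\}$. A *reading* of $s$ is one of the four vectors $y$ with $s\cdot y=1$. A *card* is a pair $c=(\ell,s)$ with $s\in\ell$, so there are 21 cards.

The process keeps a queue of $k$ cards $c_j=(\ell_j,s_j)$. Fix $0<p<1$. There are two kinds of causal state.

- A *waiting* state $(c_1,\dots,c_k)$ emits a pause symbol and stays put with probability $1-p$. Otherwise it emits $\ell_1$ and moves to the reading state $(s_1;c_2,\dots,c_k)$.
- A *reading* state emits $(y,c')$, where $y$ is a uniform reading of $s_1$ and $c'$ is an independent uniform card. It then moves to $(c_2,\dots,c_k,c')$.

The alphabet does not depend on $k$, and $n=\frac43\,21^k$. The reading states have total probability $\delta=p/(1+p)$. Put

$$
B=H_2(\delta)+(k-\delta)\log14+\delta\log\tfrac{14}5 .
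$$

**Result 3.** *Simulators of the Fano queue obey the following bounds.*

| Simulator | Entropy | Dimension |
|---|---|---|
| q-simulator of Ref. [4] | $>B+(k-\delta)/4$ | $\frac43\,21^k$ |
| every aligned simulator, including those of Refs. [6,8] | $\ge B+(k-\delta)/24$ | $\ge17^k$ |
| **gauged q-simulator with $L=m=1$** | $\le B+\delta\log\frac52$ | $\le\frac32\,14^k$ |
| every simulator | $\ge B$ | $\ge14^k$ |

For $\delta=0.01$ our simulator is within $0.014$ bits of optimal for every $k$. It strictly beats all aligned simulators already at $k=1$, where there are 28 causal states. The saving grows as $\Omega(\log n)$. No larger order is possible, because the $\varepsilon$-machine needs at most $\log n$ bits.

The simulator is explicit. Orient each line cyclically. A reading $y$ of $s\in\ell$ is a reading of exactly one other point of $\ell$. Set $\varsigma(\ell,s,y)=+1$ if that point follows $s$, and $-1$ otherwise. Define

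$$
|\phi_{\ell,s}\rangle=\tfrac12\sum_{y:\,s\cdot y=1}\varsigma(\ell,s,y)|y\rangle,\qquad |c\rangle=|\ell\rangle|\phi_{\ell,s}\rangle .
$$

The three vectors $\phi_{\ell,s}$ of a line sum to zero, so the cards span only 14 dimensions. The memory states are

$$
|\mathrm{wait}\rangle|c_1\rangle\cdots|c_k\rangle,\qquad |\mathrm{read}\rangle|\phi_{\ell_1,s_1}\rangle|c_2\rangle\cdots|c_k\rangle.\tag{5}
$$

The phase $u$ equals $\varsigma(\ell_1,s_1,y)$ on reading steps and $1$ otherwise.

In a reading state, $\ell_1$ is the symbol just emitted. It has no bearing on the future, so an aligned simulator must forget it. That simulator must then choose one vector for $s_1$ to serve all three lines through $s_1$, and no choice makes all seven lines planar. Supplementary Information C shows that the resulting loss is paid once for every card in the queue.

**Example: Markov chains of nonnegative rank three.** Matrix-valued phases give a much larger saving in dimension. For $a_1,\dots,a_n,b_1,\dots,b_n\in\mathbb R_{>0}^3$, consider the Markov chain that emits its next state, with

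$$
P(j|i)=\alpha_i\cdot b_j,\qquad \alpha_i=a_i\Big/\sum_{j'}a_i\cdot b_{j'} .
$$

Let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices. They anticommute, so

$$
u(i,j)=P(j|i)^{-1/2}\sum_{l=1}^3\sqrt{\alpha_{il}b_{jl}}\;\tau_l\tag{6}
$$

is unitary.

**Result 4.** *The gauged q-simulator (6), with $L=0$ and $m=2$, has dimension at most 6. For almost all $a_i,b_j$, every aligned unitary simulator has dimension at least $\frac12\sqrt n-2$.*

The proof is in Supplementary Information D. Unlike Result 3, this comparison concerns unitary simulators only, since three dimensions suffice if junk is allowed.

**Relation to previous works.** The construction extends the overlap method of Ref. [4] and the scalar phases of Refs. [5,6]. On a single line, our signs reproduce the three-state cycle with phase $\pi$ studied in Ref. [6].

The simulator (5) maps pasts deterministically to pure states and updates them unitarily. It therefore lies in the model classes of Refs. [6,8]. Result 3 contradicts Theorem 2 of the former and the one-to-one clause in Theorem 1 of the latter. Concavity does show that keeping one suitable representative per causal state cannot raise the entropy. However, the representatives need not be connected by any physical update. Result 2 is a corrected optimality statement.

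The fidelity and orthogonal-sector bounds used below follow Refs. [7,9]. Other recent work gives general lower bounds on dimension [10] and approximate compression methods [11].

The ranges of the $W_r$ are *dark subspaces* in the sense of Maassen and Kümmerer [12]. Exponential convergence of quantum trajectories to such subspaces is known [13]. We prove the version needed here directly.

The use of anticommuting matrices to represent inner products is classical [14]. Result 4 also shows that the phaseless rank of a matrix [15] is not bounded by any function of its nonnegative rank. A finite gap between the two appears in Ref. [16].

**Discussion.** A quantum simulator can save memory by retaining information that is useless for prediction. Such information selects an encoding in which the useful information compresses better. Recent outputs and matrix-valued phases together suffice to approach the least entropy of any finite-dimensional unitary simulator.

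Two questions remain open. Result 2 gives no convergence rate in terms of the $\varepsilon$-machine alone, so it does not provide a stopping rule for computing the optimum. The optimum over non-unitary simulators is also unknown for general processes.

## Supplementary Information A: existence and memory requirement

**Merging of window states.** Distinct causal states have distinct futures. Hence there are $T_0$ and $\gamma<1$ such that $\sum_{|v|=T_0}\sqrt{P(v|i)P(v|j)}\le\gamma$ for all $i\ne j$.

Once two causal states merge under a common word, they stay merged, and their window states merge within $L$ further steps. So, for $T\ge L$,

$$
\beta_T:=\max_{r,r'}\sum_{|v|=T,\ rv\ne r'v}\sqrt{P(v|r)P(v|r')}\ \le\ \gamma^{\lfloor (T-L)/T_0\rfloor}.\tag{S1}
$$

**Proof of Result 1.** The right-hand side of Eq. (3) is the completely positive map

$$
\Phi(G)=\sum_xA_x^\dagger GA_x,\qquad A_x=\sum_r\sqrt{P(x|r)}\,|rx\rangle\langle r|\otimes u(r,x).
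$$

It preserves the set of matrices whose diagonal blocks are $\mathbb 1$. On this set, $\Phi^T$ has Lipschitz constant at most $\beta_T$ in the largest block norm. By Eq. (S1) there is a unique fixed point, $G=\lim_T\Phi^T(\mathbb 1)$, and it is positive semidefinite. The convergence is uniform in $u$. Thus $G$ is continuous in $u$, and the minimum $C(L,m)$ is attained.

Factor $G_{rr'}=W_r^\dagger W_{r'}$, with the ranges of the $W_r$ spanning the memory. By Eq. (3), the map (2) preserves inner products, so it extends to a unitary. Moreover,

$$
K_xW_rW_r^\dagger K_x^\dagger=P(x|r)\,W_{rx}W_{rx}^\dagger .
$$

This gives both the correct word probabilities and the stationarity of $\rho$. ∎

Phases for window $L$ are also phases for window $L+1$, and by uniqueness they give the same $\rho$. Hence $C(L+1,m)\le C(L,m)$. Concavity of entropy gives $C(L,m)\ge\log m$.

**Conditional states.** Every simulator has states $\rho_i$ such that

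$$
\rho=\sum_i\pi_i\rho_i,\qquad \operatorname{tr}\mathcal E_w(\rho_i)=P(w|i),\qquad \pi_j\rho_j=\sum_{\lambda(i,x)=j}\pi_i\mathcal E_x(\rho_i).\tag{S2}
$$

To see this, consider the state $\mathcal E_v(\rho)/P(v)$ conditioned on the last $t$ outputs $v$. These states form a bounded martingale in $t$ (cf. Ref. [9]). The limit $\rho(\overleftarrow x)$ generates the conditional future of $\overleftarrow x$, and $\mathcal E_x(\rho(\overleftarrow x))=P(x|\overleftarrow x)\rho(\overleftarrow xx)$. Averaging over the pasts in each causal state gives Eq. (S2).

## Supplementary Information B: $C(L,m)$ converges to the unitary optimum

Given a unitary simulator $(K_x,\rho)$, we find $m$ with $\lim_LC(L,m)\le S(\rho)$. This proves Result 2, because $C(L,m)\ge\log m$ and $C(0,1)\le\log n$ allow us to ignore $m>n$.

**Step 1: reduction.** Write $\rho$ as a mixture of extreme stationary states of $\Lambda$. The process is ergodic, so each of them generates it. By concavity, one has entropy at most $S(\rho)$.

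Replace $\rho$ by that state and restrict the memory to its support, of dimension $d$. Then $\rho$ is the only stationary state. Indeed, for another stationary state $\rho'$, the operators $\rho\pm t(\rho'-\rho)$ would be stationary states for small $t$, contradicting extremality.

**Step 2: dark isometries.** Let $\mathcal V_i$ be the support of $\rho_i$. By Eq. (S2), $K_w$ annihilates $\mathcal V_i$ when $P(w|i)=0$. Otherwise define

$$
Z_{i,w}=K_w|_{\mathcal V_i}\big/\sqrt{P(w|i)}\ :\ \mathcal V_i\to\mathcal V_{\lambda(i,w)} .
$$

These maps compose along paths and satisfy $\operatorname{tr}Z\rho_iZ^\dagger=1$. Their closure $\mathcal Z$ is therefore compact and does not contain zero. Let $M\ge1$ bound their norms.

Let $m$ be the least rank in $\mathcal Z$. The elements of rank $m$ form a compact set. Choose $Z_*$ among them to minimise $\|\wedge^mZ\|$, the product of the nonzero singular values. Let $V:\mathbb C^m\to\mathcal V_j$ be an isometry onto the range of $Z_*$, and put $B_w=(Z_{j,w}V)^\dagger Z_{j,w}V$.

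The map $Z_{j,w}Z_*$ lies in $\mathcal Z$ and has rank $m$. Also,

$$
\|\wedge^m(Z_{j,w}Z_*)\|^2=\det B_w\,\|\wedge^mZ_*\|^2 .
$$

Minimality gives $\det B_w\ge1$, and hence $\operatorname{tr}B_w\ge m$. But $\sum_{|w|=t}P(w|j)B_w=\mathbb 1$. Equality must therefore hold in the arithmetic–geometric mean inequality, so every $B_w=\mathbb 1$.

Call an isometry $V:\mathbb C^m\to\mathcal V_i$ *dark* if every $Z_{i,w}V$ is an isometry. Darkness is preserved along paths. By irreducibility we can choose a dark $V_i$ for each causal state.

**Step 3: loss of dependence on the starting point.** The quantity $\nu(Z)=\|\wedge^{m+1}Z\|$ is submultiplicative and at most $M^{m+1}$. Since $\nu(Z_*)=0$, some finite path has $\nu\le\frac12M^{-m-1}$. A path containing $q$ disjoint copies of it has $\nu\le M^{m+1}2^{-q}$.

By irreducibility, a block of some fixed length contains a copy with probability bounded away from zero, whatever its initial state. Write $Z_r=Z_{i,w}$ for a window state $r=(i,w)$. It follows that, for constants $a,b>0$,

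$$
\sum_r\pi_r\,\nu(Z_r)^2\le a\,e^{-bL}.\tag{S3}
$$

Now let $V,V'$ be dark at the source of a path map $Z$. Since $ZV$ is an isometry, the $m$ largest singular values of $Z$ are at least 1. The next one is therefore at most $\nu=\nu(Z)$.

Let $Y$ be an isometry onto the top $m$ left singular vectors of $Z$. Then $\|(\mathbb 1-YY^\dagger)ZV\|\le\nu$. Polar decomposition of $Y^\dagger ZV$ gives a unitary $u_1$ with $\|ZV-Yu_1\|\le2\nu$. The same holds for $V'$. Hence some unitary $u$ satisfies

$$
\|ZV-ZV'u\|\le4\nu(Z).\tag{S4}
$$

**Step 4: choice of phases.** Let $L\ge1$ and put $V_r=Z_rV_i$ for $r=(i,w)$. Write $Z_v$ for the normalised map of the word $v$ from the present causal state.

Both $Z_xV_r$ and $V_{rx}$ are images of dark isometries under $Z_{rx}$. By Eq. (S4) we can choose $u(r,x)$ with

$$
\|Z_xV_r-V_{rx}u(r,x)\|\le4\nu(Z_{rx}).
$$

Let $v$ have length $T=2L$ and lead from $r$ through $r_1,\dots,r_T$. Let $u(r,v)$ be the ordered product of its phases. Telescoping gives

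$$
E(r,v):=\|Z_vV_r-V_{rv}u(r,v)\|\le4M\sum_{t=1}^T\nu(Z_{r_t}).
$$

Put $E_r^2=\sum_vP(v|r)E(r,v)^2$. Stationarity and Eq. (S3) give $\sum_r\pi_rE_r^2\le16M^2T^2ae^{-bL}$.

**Step 5: comparison of entropies.** Let $G$ solve Eq. (3) for these phases, and put $\Gamma_{rr'}=V_r^\dagger V_{r'}$. Then

$$
\Gamma_{rr'}=\sum_{|v|=T}\sqrt{P(v|r)P(v|r')}\,(Z_vV_r)^\dagger Z_vV_{r'},
$$

$$
G_{rr'}=\sum_{|v|=T}\sqrt{P(v|r)P(v|r')}\,u(r,v)^\dagger G_{rv,r'v}\,u(r',v).
$$

When $rv=r'v$, the matrices in the two summands differ by at most $E(r,v)+E(r',v)$. Otherwise they differ by at most 2. By Cauchy–Schwarz,

$$
\|\Gamma_{rr'}-G_{rr'}\|\le2\beta_{2L}+E_r+E_{r'} .
$$

Multiply the blocks by $\sqrt{\pi_r\pi_{r'}}/m$ to obtain density matrices $\hat\Gamma$ and $\hat G$. By Eq. (S1) and Step 4, their Hilbert–Schmidt distance is exponentially small in $L$.

Since $\hat\Gamma$ has rank at most $d$, the traceless matrix $\hat\Gamma-\hat G$ has at most $d$ positive eigenvalues. The trace distance $t$ is thus at most $\sqrt d$ times the Hilbert–Schmidt distance. The Fannes–Audenaert inequality [17] now gives

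$$
|S(\hat G)-S(\hat\Gamma)|\le t\log(mn|\mathcal A|^L)+H_2(t)\longrightarrow0 .
$$

The matrix $\hat G$ has the nonzero spectrum of the gauged simulator's memory. The matrix $\hat\Gamma$ has that of $\Lambda^L(\omega)$, where $\omega=\sum_i\pi_iV_iV_i^\dagger/m$. The Cesàro means of $\Lambda^L(\omega)$ converge to the unique stationary state $\rho$. Concavity therefore gives

$$
\lim_LC(L,m)\le\liminf_LS(\Lambda^L(\omega))\le S(\rho).\qquad∎
$$

## Supplementary Information C: the Fano queue

Each card is announced when it joins the queue, so the past determines the states listed in the main text. Their futures are distinct and the transitions are irreducible. They are therefore the causal states.

In the stationary distribution, the cards are independent and uniform, and in a reading state $s_1$ is uniform over all seven points. Two distinct points share two readings. Three non-collinear points share one.

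**Our simulator.** On the states (5), a waiting step and a reading step each preserve inner products, and their output symbols are disjoint. These states thus solve Eq. (3). They lie in two orthogonal spaces, of dimensions $14^k$ and $7\cdot14^{k-1}$, with weights $1-\delta$ and $\delta$. This gives the third row of the table.

**All simulators.** Generating the future is a measurement on the memory. Monotonicity of fidelity gives

$$
\operatorname{tr}\rho_i\rho_j\le\|\sqrt{\rho_i}\sqrt{\rho_j}\|_1^2\le f_{ij}^2,
$$

where $f_{ij}$ is the Bhattacharyya overlap of the two futures. We have $f_{ij}=0$ unless the two states are of the same kind and hold the same lines. In that case $f_{ij}=2^{-e}$, where $e$ counts the differing points.

So $\rho$ splits into orthogonal blocks labelled by the kind and the lines. A point on a known line contributes a factor $\frac13+\frac23\cdot\frac14=\frac12$ to the bound on a block's purity. A point uniform over the plane contributes $\frac17+\frac67\cdot\frac14=\frac5{14}$. Entropy and log-rank are both at least minus the logarithm of the purity. Summing over blocks gives the last row.

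**The q-simulator.** Its overlaps equal $f_{ij}$ [4]. A point on a known line contributes the spectrum $(\frac23,\frac16,\frac16)$, whose entropy exceeds $\frac54$. A point uniform over the plane contributes a full-rank spectrum with entropy at least $\log\frac{14}5$. This gives the first row.

The second row rests on the following quantitative form of the fact that the Fano plane cannot be represented by complex vectors.

**Lemma.** *For each point $s$ let $|h_s\rangle=\frac12\sum_{y:\,s\cdot y=1}|y\rangle|F_{s,y}\rangle$, with arbitrary unit vectors $F_{s,y}$. Put $\rho_\ell=\frac13\sum_{s\in\ell}|h_s\rangle\langle h_s|$. Averaged over the seven lines,*

$$
\mathbb E\,S(\rho_\ell)\ge\tfrac{25}{24},\qquad \mathbb E\operatorname{rank}\rho_\ell\ge\tfrac{17}7 .
$$

*Proof.* For $s\ne t$ write $2\langle h_s|h_t\rangle=\omega_{st}\cos\vartheta_{st}$, where $|\omega_{st}|=1$, $\omega_{ts}=\bar\omega_{st}$ and $\vartheta_{st}\in[0,\pi/2]$.

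For a shared reading $y$, let $\theta_{st,y}\in[0,\pi]$ be the angle between $\omega_{st}F_{s,y}$ and $F_{t,y}$ on the real unit sphere. The two shared readings $y,y'$ satisfy $\cos\theta_{st,y}+\cos\theta_{st,y'}=2\cos\vartheta_{st}\ge0$. The sum-to-product formula then gives

$$
\tfrac12(\theta_{st,y}+\theta_{st,y'})\le\vartheta_{st}.\tag{S5}
$$

For non-collinear $s,t,o$ with shared reading $y$, the spherical triangle inequality gives

$$
|\arg(\omega_{st}\omega_{to}\omega_{os})|\le\theta_{st,y}+\theta_{to,y}+\theta_{os,y}.
$$

For a line $\ell=\{s,t,u\}$ put $\Theta_\ell=|\arg(\omega_{st}\omega_{tu}\omega_{us})|$. For $o\notin\ell$, this product of phases equals the product of those of the triples $sto$, $tuo$ and $uso$. Hence $\Theta_\ell$ is at most a sum of nine angles $\theta$.

Now average over $(\ell,o)$. Each non-collinear triple occurs three times, and each angle belongs to two such triples, so all angles occur equally often. With Eq. (S5),

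$$
\mathbb E\,\Theta_\ell\le9\,\mathbb E\,\vartheta_{st}.\tag{S6}
$$

All overlaps have modulus at most $\frac12$, so the eigenvalues of $\rho_\ell$ are at most $\frac23$. For $0<x\le\frac23$,

$$
-\ln x\ge\ln2-2\left(x-\tfrac12\right)+\tfrac85\left(x-\tfrac12\right)^2 .
$$

Indeed, the difference of the two sides has derivative $(x-\frac12)(\frac2x-\frac{16}5)$. It vanishes at $\frac12$ and is positive at $\frac23$.

Let $Q_\ell=\cos\Theta_\ell\prod\cos\vartheta_{st}$, with products and sums taken over the three pairs in $\ell$. The $3\times3$ Gram matrix gives

$$
1-2\operatorname{tr}\rho_\ell^2=\tfrac19\sum\sin^2\vartheta_{st},\qquad \operatorname{tr}\rho_\ell\left(\rho_\ell-\tfrac12\right)^2=\tfrac1{36}(1+Q_\ell).\tag{S7}
$$

Multiplying the scalar inequality by $x$ and summing over eigenvalues, we obtain

$$
\big(S(\rho_\ell)-1\big)\ln2\ge\tfrac19\sum\sin^2\vartheta_{st}+\tfrac2{45}(1+Q_\ell).
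$$

We use two elementary bounds:

$$
\sin^2\vartheta\ge\tfrac25\vartheta-\tfrac1{24},\qquad 1+Q_\ell\ge\min(1,1+\cos\Theta_\ell)\ge0.99-\tfrac13\Theta_\ell .
$$

Their slack is smallest at $\vartheta=\frac12\arcsin\frac25$ and $\Theta_\ell=\pi-\arcsin\frac13$, and it exceeds $0.001$ at both. Average over lines and apply Eq. (S6). The terms in $\mathbb E\,\vartheta$ cancel, leaving

$$
\big(\mathbb E\,S(\rho_\ell)-1\big)\ln2\ge\tfrac2{45}(0.99)-\tfrac1{72}>0.030>\tfrac{\ln2}{24}.
$$

For the rank, Eq. (S7) shows that every $\rho_\ell$ has rank at least 2. Rank 2 forces the spectrum $(\frac12,\frac12,0)$, with all three $\vartheta_{st}=0$ and $\Theta_\ell=\pi$.

Suppose that the three lines through some point $o$ have rank 2. If a line $\ell$ avoiding $o$ also had rank 2, its nine angles would vanish by Eq. (S5). This would give $\Theta_\ell=0$, a contradiction. So in this case four lines have rank 3.

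Otherwise every point lies on a line of rank 3, and there are at least three such lines. In both cases the seven ranks sum to at least 17. ∎

**Aligned simulators.** For a waiting state $q$, let $R(q)$ be the reading state that follows it. Let $J_q$ and $J'_q$ be the junk vectors for pausing and proceeding. Taking inner products in Eq. (1) shows that waiting states with the same first line have the same Gram matrix as the vectors

$$
d_q\otimes\sigma_{R(q)},\qquad d_q=\bigoplus_{t\ge0}\sqrt{p(1-p)^t}\;J_q^{\otimes t}\otimes J'_q .\tag{S8}
$$

Write $\mathbf c=(c_2,\dots,c_k)$. By Eq. (1), the reading state $(s;\mathbf c)$ is mapped isometrically to

$$
\frac1{\sqrt{21}}\sum_{c'}|c'\rangle\otimes h_{s;\mathbf c,c'}\otimes\sigma_{(\mathbf c,c')}.\tag{S9}
$$

For fixed $(\mathbf c,c')$, the seven vectors $h_{s;\mathbf c,c'}$ have the form required by the Lemma. They do not depend on $\ell_1$. The last factor depends on neither $\ell_1$ nor $s$.

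Fix all the lines and the points $s_{j+1},\dots,s_k$. Consider the ensemble of waiting states in which $s_1,\dots,s_j$ are uniform on their lines. Let $S_j$ and $D_j$ be its entropy and rank, averaged uniformly over the fixed data. Then $S_0=0$ and $D_0=1$. We claim that

$$
S_j\ge S_{j-1}+\tfrac{25}{24},\qquad D_j\ge\tfrac{17}7D_{j-1}.\tag{S10}
$$

The entropy of a pure-state ensemble is its Holevo information, which cannot increase under a channel. We may therefore discard $d_q$ in Eq. (S8) and measure $c'$ in Eq. (S9). This leaves the ensemble $h_{s_1;\mathbf c,c'}\otimes\sigma_{(\mathbf c,c')}$ on two registers $H$ and $\Sigma$, averaged over $c'$.

Let $\mathbf s=(s_2,\dots,s_j)$ be a classical register. Given $\mathbf s$, the register $\Sigma$ is in a fixed pure state. Strong subadditivity gives

$$
S(H\Sigma)\ge S(\Sigma)+S(H|\Sigma\,\mathbf s)=S(\Sigma)+S(H|\mathbf s).
$$

The first term averages to $S_{j-1}$. By the Lemma, the second averages over $\ell_1$ to at least $\frac{25}{24}$.

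For the rank, dropping $d_q$ and projecting onto one value of $c'$ cannot increase the dimension of the span. Choose a maximal set $\mathcal B$ of values of $\mathbf s$ for which the vectors $\sigma_{(\mathbf c,c')}$ are linearly independent. This choice does not involve $\ell_1$. The product vectors span at least

$$
\sum_{\mathbf s\in\mathcal B}\dim\operatorname{span}\{h_{s;\mathbf c,c'}:s\in\ell_1\}
$$

dimensions. By the Lemma this averages over $\ell_1$ to at least $\frac{17}7|\mathcal B|$, and $|\mathcal B|$ averages to $D_{k-1}$ when $j=k$, and to $D_{j-1}$ in general. This proves Eq. (S10).

The $7^k$ orthogonal waiting blocks therefore have total rank at least $17^k$ and mean entropy at least $\frac{25}{24}k$.

For the reading blocks, apply the same entropy argument with $s_1$ uniform over all seven points. The purity bound gives $S(H|\mathbf s)\ge\log\frac{14}5$, so their mean entropy is at least $S_{k-1}+\log\frac{14}5$. Adding the entropy of the block labels,

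$$
S(\rho)\ge H_2(\delta)+(k-\delta)\left(\log7+\tfrac{25}{24}\right)+\delta\log\tfrac{14}5=B+\frac{k-\delta}{24}.\qquad∎
$$

## Supplementary Information D: Markov chains of nonnegative rank three

For a Markov chain the emitted symbol fixes the next state. With $L=0$, Eq. (3) therefore reduces to $G=A^\dagger A$, where $A$ has blocks $A_{ji}=\sqrt{P(j|i)}\,u(i,j)$. For Eq. (6), $A$ is a sum of three terms, each a rank-one matrix tensored with a Pauli matrix. So its rank is at most 6.

For the lower bound, assume that the $6n$ coordinates of the $a_i$ and $b_j$ are algebraically independent over $\mathbb Q$. This holds almost everywhere, and the chain then has $n$ causal states.

An aligned unitary simulator of dimension $D$ has scalar phases and $\operatorname{rank}A=D$. After rescaling, there are $f_i,g_j\in\mathbb C^D$ with

$$
a_i\cdot b_j=|f_i\cdot g_j|^2\qquad\text{for all }i,j.\tag{S11}
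$$

Put $N=2D+3$ and define the real $N$-tuples

$$
\mathbf x_i=(a_i,\operatorname{Re}f_i,\operatorname{Im}f_i),\qquad \mathbf y_j=(b_j,\operatorname{Re}g_j,\operatorname{Im}g_j).
$$

We show that $n\le N(N+1)$, which implies $D\ge\frac12\sqrt n-2$. Suppose instead that $n>N(N+1)$.

**Step 1: an independent row and column.** This is an algebraic analogue of reducing correlations by conditioning [18]. Call a triple *generic* over a field if its coordinates are algebraically independent over that field.

If $F\subset\mathbb R$ has transcendence degree less than $n$, then some $b_j$ is generic over $F$. Otherwise $F(b_1,\dots,b_n)$ would have transcendence degree less than $n+2n$. The same holds for the $a_i$.

Starting from $F_0=\mathbb Q$, we can thus choose $j_1,\dots,j_{N+1}$ successively so that $b_{j_{t+1}}$ is generic over $F_t=\mathbb Q(\mathbf y_{j_1},\dots,\mathbf y_{j_t})$. We then choose $i$ with $a_i$ generic over $F_{N+1}$.

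The transcendence degree of $\mathbf x_i$ over $F_t$ is non-increasing in $t$ and lies between $0$ and $N$. It therefore takes the same value at $t$ and $t+1$ for some $t\le N$. Put $j=j_{t+1}$, and let $R\subset R'$ be the real closures of $F_t$ and $F_{t+1}$ in $\mathbb R$.

Let $X$ be the variety over $R$ with generic point $\mathbf x_i$. It is geometrically integral, since $R$ has characteristic zero and is algebraically closed in $R(\mathbf x_i)\subset\mathbb R$. The transcendence degree does not drop over $R'$, so $\mathbf x_i$ is also a generic point of $X_{R'}$.

Regard $a$ and $f$ as coordinate functions on $X$. Equation (S11) then becomes an identity of functions,

$$
a\cdot b_j=\psi\,\bar\psi,\qquad \psi=f\cdot g_j,\tag{S12}
$$

on $X$ over $R'(\sqrt{-1})$. The bar denotes conjugation of coefficients.

**Step 2: parity.** Remove the singular locus of $X$ and the locus $a=0$. The map $[a]:X\to\mathbb P^2$ is defined over $R$, and it is dominant because $a_i$ is generic over $R$.

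We use Bertini's theorem in the following form [19, §6]. In characteristic zero, if a morphism from a smooth geometrically integral variety to projective space has image of dimension at least 2, then the preimage of the generic hyperplane is geometrically integral.

Since $b_j$ is generic over $R$, the divisor $Z=\{a\cdot b_j=0\}$ is geometrically integral. Hence $\operatorname{ord}_Z(a\cdot b_j)=1$. But $Z$ is defined over $R'$, so conjugation preserves it and $\operatorname{ord}_Z\psi=\operatorname{ord}_Z\bar\psi$. Equation (S12) then gives $1=2\operatorname{ord}_Z\psi$, a contradiction. ∎
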